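# Amenable group C\*-algebras are strong NF: a short proof from quasidiagonality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moradi proved that the C\*-algebra of a countable discrete amenable group is strong NF. His proofs establish the universal coefficient theorem (UCT) for suitable quotients, by writing them as inductive limits of twisted crossed products. We deduce the theorem directly from the quasidiagonality of amenable group C\*-algebras. We pass to quotient groups whose C\*-algebras have totally disconnected centre. For these groups, a generic irreducible representation has its kernel generated by central projections and is quasidiagonal. The deduction uses no K-theory, crossed products or decomposition of traces.

## 1. Introduction

A C\*-algebra is *strong NF* if it is a generalized inductive limit of a sequence of finite-dimensional C\*-algebras whose connecting maps are asymptotically multiplicative complete order embeddings [BK97]. We give a new proof of the following result.

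**Theorem** (Moradi [M, Theorem 1.1]). *If $G$ is a countable discrete amenable group, then $C^*(G)$ is strong NF.*

### Previous results

Rosenberg's conjecture asserted that $C^*(G)$ is quasidiagonal for amenable $G$. Ozawa, Rørdam and Sato [ORS] proved it for elementary amenable groups, and Tikuisis, White and Winter [TWW] proved it in general.

For separable nuclear algebras, strong NF is strictly stronger than quasidiagonality. It requires a separating family of quasidiagonal *irreducible* representations [BK01, BK11]. The difficulty is that quasidiagonality does not pass to quotients, even for the C\*-algebra of the lamplighter group [CDE].

Amini and Moradi [AM, Proposition D] proved the theorem for groups with infinite conjugacy classes. Moradi [M] gave two proofs of the general case, and these are the only ones I know. The shorter one [M, §§4–6] runs as follows.

1. A Choquet decomposition of the canonical trace gives a separating family of factorial traces supported on the FC-centre.
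2. The corresponding quotients of $C^*(G)$ are identified with inductive limits of twisted crossed products of type I algebras.
3. These quotients satisfy the UCT, by a result of Eckhardt and permanence of the UCT under limits.
4. The Tikuisis–White–Winter theorem for general nuclear UCT algebras makes them quasidiagonal.
5. They are prime, hence primitive, and their faithful irreducible representations are quasidiagonal.

### What is new

The theorem is Moradi's. What is new is a short deduction of it from the *statement* of Rosenberg's conjecture. The deduction has two parts.

- **A reduction on the group side** (Lemmas 1 and 2). It suffices to treat groups in which each finite conjugacy class generates a finite subgroup. For these, the centre-valued trace maps the group C\*-algebra into the closed span of its central projections.
- **A criterion with no UCT hypothesis** (Proposition 3). Every separable unital nuclear quasidiagonal algebra whose centre-valued trace has this property is strong NF.

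Steps 2 and 3 above disappear. One Baire category argument produces the irreducible representations directly, replacing the Choquet decomposition and the passage from factorial to prime to primitive. Only the group case of [TWW] is used. Every proof of the theorem must use or reprove that case, because strong NF algebras are quasidiagonal.

## 2. Quoted results

Ideals are closed and two-sided, and "c.c.p." means completely positive and contractive.

A C\*-algebra $A$ is *quasidiagonal* if, for every finite $F\subset A$ and $\varepsilon>0$, there is a c.c.p. map $\varphi:A\to M_n(\mathbb C)$, for some $n$, such that
$$\|\varphi(xy)-\varphi(x)\varphi(y)\|<\varepsilon,\qquad \|\varphi(x)\|>\|x\|-\varepsilon\qquad(x,y\in F).\tag{1}$$
A representation $\pi$ on a separable Hilbert space is *quasidiagonal* if there are finite-rank projections $P_n\to1$ strongly with $\|[P_n,\pi(x)]\|\to0$ for all $x\in A$.

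We use two theorems from the research literature.

**(A)** If $H$ is a countable amenable group, then $C^*(H)$ is quasidiagonal [TWW, Corollary C].

**(B)** A separable nuclear C\*-algebra with a separating family of quasidiagonal irreducible representations is strong NF [BK11, Corollary 1.3]. This is a direct consequence of [BK01, Theorem 4.5], and it is also the last step in [M].

The remaining inputs are textbook facts.

**(C)** (Voiculescu; [BO, Theorem 7.2.5].) Let $B$ be a separable unital quasidiagonal C\*-algebra. A faithful unital representation of $B$ on a separable Hilbert space is quasidiagonal if its image contains no nonzero compact operator.

**(D)** (Choi–Effros; [BO, Corollary 9.4.4 and Theorem C.3].) A quotient of a separable nuclear C\*-algebra is nuclear, and the quotient map has a c.c.p. right inverse.

**(E)** The space $\widehat A$ of equivalence classes of irreducible representations of $A$ is a Baire space [D, 3.4.13]. Its open sets are the sets $\{\pi:\pi(J)\neq0\}$, where $J$ is an ideal.

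**(F)** Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. Its *centre-valued trace* $E$ is the $\tau$-preserving conditional expectation onto its centre [KR, §§8.2–8.3]. It is faithful, it contracts the norm $\|x\|_2=\tau(x^*x)^{1/2}$, and
$$E(xy)=E(yx),\qquad E(zx)=zE(x)\qquad(x,y\in M,\ z\text{ central}).$$

Finally, for a countable amenable group $H$, the algebra $C^*(H)=C^*_r(H)$ is separable and nuclear [BO, Theorem 2.6.8]. It is weakly dense in the group von Neumann algebra $L(H)$, and the canonical trace $\tau_H$ is faithful. We write $u_h$ for the canonical unitaries.

## 3. Making the centre totally disconnected

**Lemma 1.** *Let $G$ be a group and let $S\subset G\setminus\{1\}$ be finite. There is a normal subgroup $N$, disjoint from $S$, such that every finite conjugacy class of $G/N$ generates a finite subgroup.*

*Proof.* By Zorn's lemma, choose $N$ maximal among the normal subgroups disjoint from $S$. Put $H=G/N$, and let $\bar S\subset H\setminus\{1\}$ be the image of $S$. By maximality, every nontrivial normal subgroup of $H$ meets $\bar S$.

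Let $C$ be a finite conjugacy class of $H$, and put $K=\langle C\rangle\lhd H$. The centre $W$ of $K$ is the kernel of the conjugation action of $K$ on $C$. So $W$ has finite index in $K$, and is therefore a finitely generated abelian group. Write $W$ additively. Each subgroup $nW$ is characteristic in $K$, hence normal in $H$.

The subgroups $n!\,W$ decrease and have trivial intersection, so one of them misses the finite set $\bar S$. That subgroup must be trivial. Thus $W$ is finite, and so is $K$. ∎

**Lemma 2.** *Let $H$ be a group in which every finite conjugacy class generates a finite subgroup. Then the centre-valued trace $E$ of $L(H)$ maps $C^*_r(H)$ into the closed linear span of the central projections of $C^*_r(H)$.*

*Proof.* It suffices to consider $E(u_h)$ for $h\in H$. If $h_1,\dots,h_m$ are distinct conjugates of $h$ and $c=\frac1m\sum_j u_{h_j}$, then $E(u_h)=E(c)$.

If the class of $h$ is infinite, this gives $\|E(u_h)\|_2\le\|c\|_2=m^{-1/2}$ for every $m$. Hence $E(u_h)=0$.

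If the class is finite, let $h_1,\dots,h_m$ be the whole class. Then $c$ is central, so $E(u_h)=c$. Since $c$ lies in the group algebra of a finite subgroup, it has finite spectrum. It is therefore a linear combination of its spectral projections, which are central projections of $C_r^*(H)$. ∎

## 4. Generic irreducible representations

**Proposition 3.** *Let $M$ be a von Neumann algebra with a faithful normal tracial state, and let $E$ be its centre-valued trace. Let $A\subset M$ be a weakly dense, separable, unital, nuclear and quasidiagonal C\*-subalgebra. Let $Z$ be the closed linear span of the central projections of $A$, and suppose that $E(A)\subset Z$.*

*Then $A$ has a separating family of quasidiagonal irreducible representations.*

*Proof.* Note that $Z$ is central in $M$. It is a commutative C\*-algebra generated by projections, so its spectrum is totally disconnected.

**Step 1: choosing the representations.** For $a\in A_+$, let $U_a$ be the set of $\pi\in\widehat A$ satisfying at least one of the following conditions:

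- (i) $\pi(aE(a))\neq0$;
- (ii) $\pi(p)=1$ for some central projection $p\in A$ with $pa=0$.

An irreducible representation sends each central projection to $0$ or $1$, so $U_a$ is open. We claim that it is dense. Given a nonzero ideal $J$, we must find $\pi\in U_a$ with $\pi(J)\ne0$.

If $JaE(a)\neq0$, any irreducible representation that does not vanish on $JaE(a)$ will do.

Suppose instead that $JaE(a)=0$, and pick a nonzero $b\in J_+$. The element $E(b)\in Z$ is nonzero, so it vanishes nowhere on some nonempty clopen subset of the spectrum of $Z$. Hence there is $z\in Z$ such that
$$p=zE(b)$$
is a nonzero projection.

The weak closure of $J$ is $eM$ for a central projection $e\in M$. We have $eaE(a)=0$ and $p=zE(eb)=pe$. Therefore $paE(a)=0$, and applying $E$ gives
$$E(pa)^2=pE(a)^2=0.$$
Since $pa\geq0$ and $E$ is faithful, $pa=0$. On the other hand, $zE(pb)=p\neq0$, so $pb\neq0$. Any irreducible $\pi$ with $\pi(pb)\neq0$ satisfies (ii) and $\pi(J)\neq0$. This proves the claim.

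Fix a dense sequence $(b_n)$ in $A_+$, and put $a_n=(b_n-\tfrac12)_+$. By (E), the set
$$\Omega=\bigcap_n U_{a_n}$$
is dense in $\widehat A$. It is a separating family, because it meets the nonempty open set $\{\pi:\pi(x)\neq0\}$ for each $x\neq0$.

Fix $\pi\in\Omega$. It remains to show that $\pi$ is quasidiagonal.

**Step 2: the kernel of $\pi$.** Since $\pi$ is scalar on $Z$, the formula $\pi(E(x))=t(x)1$ defines a tracial state $t$ on $A$. Let $\mathcal P$ be the set of central projections $p\in A$ with $\pi(p)=1$. It is closed under products. Consider the ideals
$$I=\Big\{x\in A:\inf_{p\in\mathcal P}\|px\|=0\Big\},\qquad L=\{x\in A:t(x^*x)=0\}.$$
We claim that
$$\ker\pi=I=L.\tag{2}$$

For $p\in\mathcal P$ we have $\|\pi(x)\|\le\|px\|$ and $t(x^*x)=t(px^*x)\le\|px\|^2$. So $I$ is contained in both $\ker\pi$ and $L$.

Let $J$ be either $\ker\pi$ or $L$, and suppose that $J\neq I$. Choose $x\in J_+$ with $\|x+I\|=1$, and choose $n$ with $\|b_n-x\|<\frac12$. Then
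$$\|b_n+J\|<\tfrac12<\|b_n+I\|,$$
so $a_n\in J\setminus I$.

Since $a_n\in J$, either $\pi(a_n)=0$ or $t(a_n)=0$. In both cases
$$\pi(a_nE(a_n))=t(a_n)\pi(a_n)=0.$$
Thus (i) fails for $a_n$. Since $\pi\in U_{a_n}$, condition (ii) holds, so $pa_n=0$ for some $p\in\mathcal P$. This contradicts $a_n\notin I$ and proves (2).

**Step 3: the algebra $B=\pi(A)$ is quasidiagonal.** By (D), there is a c.c.p. map $\sigma:B\to A$ with $\pi\circ\sigma=\mathrm{id}_B$. Let $F\subset B$ be finite and let $\varepsilon>0$.

The finitely many elements $\sigma(xy)-\sigma(x)\sigma(y)$, for $x,y\in F$, lie in $\ker\pi=I$. As $\mathcal P$ is closed under products, there is a single $p\in\mathcal P$ such that the c.c.p. map $\psi=p\,\sigma(\cdot):B\to A$ satisfies
$$\|\psi(xy)-\psi(x)\psi(y)\|=\big\|p\big(\sigma(xy)-\sigma(x)\sigma(y)\big)\big\|<\varepsilon\qquad(x,y\in F).$$
Moreover, $\psi$ is isometric, because $\pi\circ\psi=\mathrm{id}_B$.

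Since $A$ is quasidiagonal, there is a c.c.p. map $\varphi$ from $A$ to a matrix algebra satisfying (1) for $\psi(F)$ and $\varepsilon$. Then $\varphi\circ\psi$ satisfies (1) for $F$ and $2\varepsilon$. So $B$ is quasidiagonal.

**Step 4: the representation $\pi$ is quasidiagonal.** Its Hilbert space is separable, since $A$ is separable and $\pi$ is cyclic. If $B$ contains no nonzero compact operator, apply Step 3 and (C).

Otherwise, $B$ contains all compact operators, by irreducibility [D, 4.1.10]. Since $\ker\pi=L$, the trace $t$ descends to a faithful tracial state on $B$. All rank-one projections are equivalent in $B$, so they have a common trace $\delta>0$. The Hilbert space then has dimension at most $1/\delta$, and finite-dimensional representations are quasidiagonal. ∎

## 5. Proof of the theorem

Let $G$ be countable and amenable, and let $x\in C^*(G)$ be nonzero. By (B), it suffices to find a quasidiagonal irreducible representation that does not annihilate $x$.

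For each finite $S\subset G\setminus\{1\}$, let $H_S$ be a quotient of $G$ given by Lemma 1. Let $q_S:C^*(G)\to C^*(H_S)$ be the induced surjection. The states $\tau_{H_S}\circ q_S$ and $\tau_G$ agree on $u_g$ for every $g\in S\cup\{1\}$. Hence $\tau_{H_S}\circ q_S\to\tau_G$ pointwise on $C^*(G)$ as $S$ increases. Since $\tau_G(x^*x)>0$, there is an $S$ with $q_S(x)\neq0$.

The group $H_S$ is countable and amenable, so $C^*(H_S)$ is quasidiagonal by (A). By Lemma 2, Proposition 3 applies to $C^*(H_S)\subset L(H_S)$. It gives a quasidiagonal irreducible representation $\pi$ with $\pi(q_S(x))\neq0$. Then $\pi\circ q_S$ is the required representation of $C^*(G)$. ∎

## 6. Remarks and attribution

**Why pass to quotient groups?** Quasidiagonality need not pass to the fibres of an algebra over a connected centre. For example, $\{f\in C([0,1],\mathcal O_2):f(0)\in\mathbb C1\}$ is quasidiagonal by Voiculescu's homotopy invariance theorem [BO, §7.3], but its fibre $\mathcal O_2$ is not. Over a totally disconnected centre, each fibre is a limit of direct summands, and direct summands inherit quasidiagonality. Lemma 1 puts us in this situation.

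**Dependence on (A).** Fact (A) is applied only to quotients of $G$. For elementary amenable groups, the theorem therefore already follows from [ORS].

**Sources of ideas.** The choice of a normal subgroup maximal among those missing a finite set is taken from Cornulier, Guyot and Pitsch [CGP, §2]. They use it to approximate any group by finitely discriminable quotients. The averaging in Lemma 2 is classical, and a version of it appears in [M]. Step 1 is modelled on Dixmier's Baire category proof that separable prime C\*-algebras are primitive. Step 3 is the standard lifting argument by which nuclear MF algebras are quasidiagonal [BK97]. Step 4 is as in [M, §5].
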